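# Temporal Cliques Admit Linear 3-Spanners

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every temporal clique on $n$ vertices has a set of at most $60n$ edges in which every vertex reaches every other by a temporal path with at most three edges. The best previous bound was $n^{1+2/\sqrt{\ln n}}$, due to Baligács, Bilò, Blažej, Dumas and Zych-Pawlewicz, who asked whether a linear bound holds. Both the order of the size and the stretch are optimal, and the spanner can be found in expected time $O(n^2)$. We also show that $O((f+1)n)$ edges suffice to keep stretch three after any $f$ vertex failures, which is again optimal. The proofs use a quantity, related to dismountability, which counts the vertices that must be ignored before one vertex can delegate its receptions to another.

## 1. Introduction

A *temporal clique* is a complete graph on a set $V$ of $n$ vertices in which every edge $e$ has a time label $\lambda(e)$. If edges have several labels, we keep an arbitrary one on each edge. A path is *temporal* if its labels are non-decreasing.

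A set $H$ of edges is a *temporal spanner* if it contains a temporal path from every vertex to every other vertex. It is a *temporal $\alpha$-spanner*, or has *stretch* $\alpha$, if these paths can be chosen with at most $\alpha$ edges.

### Previous results

General temporally connected graphs need not have sparse spanners [9, 2], but cliques do. Casteigts, Peters and Schoeters [7] proved that $O(n\log n)$ edges suffice. Angrick et al. [1] simplified the proof, and Carnevale, Casteigts and Corsini [6] showed that it can be carried out with a single technique, *dismountability*. Baligács [3] then proved that $7n$ edges suffice. None of these results gives constant stretch.

Bilò, D'Angelo, Gualà, Leucci and Rossi [5] began the study of the trade-off between size and stretch. The known bounds are as follows.

| Stretch | Number of edges | Reference |
|---|---|---|
| $2$ | $\Omega(n^2)$ may be necessary | [5] |
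| $2k-1$ | $O(kn^{1+1/k}\log^{1-1/k}n)$ | [5] |
| $3$ | $n^{1+2/\sqrt{\ln n}}$ | [4] |
| $3$, with labels in $\{1,\dots,L\}$ | $O(nL)$ | [4] |
| unrestricted | $7n$ | [3] |
| $3$ | $60n$ | **this paper** |

Baligács, Bilò, Blažej, Dumas and Zych-Pawlewicz [4] ask whether every temporal clique has a temporal 3-spanner of linear size. To our knowledge, not even a bound of $n\operatorname{polylog}n$ was known for any constant stretch.

### New results

We answer this question affirmatively.

**Theorem 1.** *Every temporal clique on $n$ vertices has a temporal 3-spanner with at most $60n$ edges. Such a spanner can be found in deterministic polynomial time, and by a Las Vegas algorithm in expected time $O(n^2)$.*

Every spanner has at least $n-1$ edges. Together with the lower bound of [5], Theorem 1 therefore determines the whole trade-off: the worst-case size of a sparsest temporal $\alpha$-spanner of a clique is $\Theta(n^2)$ for $1\le\alpha<3$ and $\Theta(n)$ for every $\alpha\ge3$. The theorem also gives a new proof that linear spanners exist. It does not improve the constant $7$ of [3] for unrestricted stretch.

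Call $H$ an *$f$-fault-tolerant temporal 3-spanner* if, for every set $F$ of at most $f$ vertices, $H-F$ is a temporal 3-spanner of the clique on $V\setminus F$.

**Theorem 2.** *There is an absolute constant $c$ such that, for every integer $f\ge0$, every temporal clique on $n$ vertices has an $f$-fault-tolerant temporal 3-spanner with at most $c(f+1)n$ edges.*

For $n\ge f+2$ this is optimal up to the value of $c$, for every labelling. Indeed, a vertex of degree at most $f$ is cut off when its neighbours fail, so at least $(f+1)n/2$ edges are needed. We know of no earlier bound stated for this variant. The generic sampling method of Dinitz and Krauthgamer [8], applied to Theorem 1, would give only $O(f^2n\log n)$.

### The idea

Dismountability was introduced in [7] and developed in [1, 6]. Our construction resembles its one-sided form. Let $w$ be the latest neighbour of a vertex $x$, and suppose that the edge $wt$ is later than the edge $wx$. Then every vertex that reaches $x$ can continue through $w$ to $t$. So $t$ can *delegate its receptions* to $x$ and be removed from the instance.

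There are two obstacles to using this for bounded stretch. Repeated delegation makes paths longer, and there may be no dismountable vertex at all.

We avoid the first obstacle by removing a constant fraction of the vertices at once, using the same two delegates. We can then afford all edges at these delegates, so they are reached in a single step.

For the second obstacle we define a *defect* $d(x,t)$, which is zero exactly when $t$ can delegate to $x$. It can thus be viewed as a relaxation of dismountability, a possibility raised in [6]. A small defect $d(x,t)$ is useful, because delegation to $x$ then fails for only a few vertices. A *large* defect $d(t,y)$ is useful too, because many of the latest neighbours of $t$ can then reach $t$ through $y$. A median argument gives $x$, $y$ and $m$ such that
$$d(x,t)\le m\le d(t,y)$$
for a quarter of all $t$. The pairs that remain involve only $m$ starting vertices, and about $n/m$ further hubs serve them for a constant fraction of these $t$. This costs $O(m\cdot n/m)=O(n)$ edges, whatever $m$ is.

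Stars with a few attached edges are also the building blocks in [3, 4, 5]. The new ingredient is the defect and its use in both directions. All proofs below are self-contained.

## 2. Reduction to bi-cliques

A *bi-clique* $(A,B,\lambda)$ consists of a set $A$ of *sources*, a disjoint set $B$ of *targets*, and an injective map $\lambda:A\times B\to\mathbb R$. We write $a=|A|$ and $b=|B|$, and denote by $st$ the edge between $s\in A$ and $t\in B$. The *star* at a target is the set of its $a$ edges.

Let $H$ be a set of edges. A *route* in $H$ from $s\in A$ to $t\in B$ is a sequence $(s,u,w,t)$, with $u\in B$ and $w\in A$, such that
$$su,\ wu,\ wt\in H\qquad\text{and}\qquad \lambda(s,u)\le\lambda(w,u)\le\lambda(w,t).$$
We allow $u=t$ and $w=s$. We say that $H$ *covers* $(s,t)$ if it contains a route from $s$ to $t$.

More generally, $H$ *$k$-covers* $(s,t)$ if either $st\in H$, or $H$ contains routes $(s,u_i,w_i,t)$ for $i=1,\dots,k$ with the $u_i$ distinct and the $w_i$ distinct. Covering is the same as 1-covering. A set of pairs is $k$-covered if each of its members is.

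The next lemma uses the doubling construction of [1], which is applied to stretch in [4].

**Lemma 3.** *Suppose that in every bi-clique with $a=b=n$, some set of at most $N$ edges $(2f+1)$-covers $A\times B$. Then every temporal clique on $n$ vertices has an $f$-fault-tolerant temporal 3-spanner with at most $N$ edges.*

*Proof.* Let $A=\{v_A:v\in V\}$ and $B=\{v_B:v\in V\}$. For $p\ne q$, give $p_Aq_B$ the label of $pq$. Label the diagonal edges $v_Av_B$ arbitrarily. Break ties without changing any strict inequality.

Take a set $H$ of at most $N$ edges that $(2f+1)$-covers $A\times B$, and let
$$H'=\{pq: p\ne q,\ p_Aq_B\in H\}.$$

Let $|F|\le f$, and let $p,q\notin F$ be distinct. If $p_Aq_B\in H$, then $pq\in H'$. Otherwise there are $2f+1$ routes from $p_A$ to $q_B$, and each of the at most $2f$ copies of vertices of $F$ lies on at most one of them. So some route avoids all these copies.

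Project this route to $V$ and omit its diagonal edges. The result is a walk from $p$ to $q$ in $H'-F$ with at most three edges and non-decreasing labels. Removing closed subwalks gives the required path. ∎

It is enough to show that a batch of targets can always be removed cheaply.

**Lemma 4.** *Fix $k$ and $\gamma$. Suppose that every bi-clique with $1\le a\le b$ has a nonempty set $D\subseteq B$ such that $A\times D$ is $k$-covered by at most $\gamma|D|$ edges. Then in every bi-clique, $A\times B$ is $k$-covered by at most $\gamma(a+b)$ edges.*

*Proof.* We use induction on $a+b$. There is nothing to cover if $a=0$ or $b=0$.

Exchanging sources with targets and negating all labels turns each route $(s,u,w,t)$ into a route $(t,w,u,s)$, and conversely. So we may assume $1\le a\le b$.

Take $D$ from the hypothesis and apply induction to the bi-clique induced by $A$ and $B\setminus D$. The union of the two edge sets $k$-covers $A\times B$ and has at most $\gamma|D|+\gamma(a+b-|D|)$ edges. ∎

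Routes from different steps of this induction are never concatenated. This is why the stretch does not grow.

## 3. Proof of Theorem 1

### 3.1 The defect

Fix a bi-clique. For a target $x$ and $0\le m\le a$, let $L_m(x)$ be the set of the $m$ sources $s$ with the largest labels $\lambda(s,x)$. These are the $m$ latest neighbours of $x$.

For targets $x$ and $t$, possibly equal, call a source $w$ a *relay from $x$ to $t$* if $\lambda(w,x)\le\lambda(w,t)$. Note that
$$\text{a source that is not a relay from } t \text{ to } y \text{ is a relay from } y \text{ to } t. \tag{1}$$

Define the *defect*
$$d(x,t)=\max\bigl\{m\in\{0,\dots,a\}: L_m(x)\text{ contains no relay from }x\text{ to }t\bigr\}.$$
For $t\ne x$, the condition $d(x,t)=0$ says that the latest neighbour of $x$ is a relay from $x$ to $t$. This is exactly one-sided dismountability of $t$ via $x$.

**Lemma 5.** *Let $x,t\in B$. The star at $x$, together with at most one further edge, covers $(s,t)$ for every source $s\notin L_{d(x,t)}(x)$. In particular, it covers $(s,t)$ for every relay $s$ from $x$ to $t$.*

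*Proof.* Put $d=d(x,t)$. If $d=a$, there is no source to cover. Otherwise, by maximality of $d$, the $(d+1)$-th latest neighbour $w$ of $x$ is a relay from $x$ to $t$. Add the edge $wt$. Every $s\notin L_d(x)$ satisfies
$$\lambda(s,x)\le\lambda(w,x)\le\lambda(w,t),$$
so $(s,x,w,t)$ is a route. The last assertion holds because $L_d(x)$ contains no relay from $x$ to $t$. ∎

We also need to route through a prescribed source.

**Lemma 6.** *For any $s,z\in A$ there is a set $P(s,z)$ of at most two edges such that $P(s,z)\cup\{zt\}$ covers $(s,t)$ for every target $t$ with $\lambda(s,t)\le\lambda(z,t)$.*

*Proof.* If there is no such target, take the empty set. Otherwise, among these targets choose $u$ with $\lambda(z,u)$ smallest, and let $P(s,z)=\{su,zu\}$. For each such $t$ we have $\lambda(s,u)\le\lambda(z,u)\le\lambda(z,t)$, so $(s,u,z,t)$ is a route. ∎

### 3.2 Choosing the delegates

For $x\in B$, let $\mu(x)$ be the $\lceil b/2\rceil$-th smallest of the $b$ numbers $d(x,t)$, $t\in B$. Then at least $b/2$ targets $t$ satisfy $d(x,t)\le\mu(x)$, and at least $b/2$ satisfy $d(x,t)\ge\mu(x)$.

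**Lemma 7.** *If $b\ge1$, there are $x,y\in B$ and $m\in\{0,\dots,a\}$ such that the set*
$$C=\{t\in B: d(x,t)\le m\le d(t,y)\}$$
*has at least $b/4$ elements.*

*Proof.* Choose $x$ with $\mu(x)$ smallest, and put $m=\mu(x)$. At least $b/2$ targets $t$ have $d(x,t)\le m$. For each of them, at least $b/2$ targets $y$ have $d(t,y)\ge\mu(t)\ge m$. So at least $b^2/4$ pairs $(t,y)$ satisfy both inequalities, and some $y$ occurs in at least $b/4$ of these pairs. ∎

### 3.3 Removing a batch of targets

**Proposition 8.** *If $1\le a\le b$, there is a set $D\subseteq B$ with $|D|\ge(a+b)/27$ such that $A\times D$ is covered by at most $30|D|$ edges.*

*Proof.* Take $x,y,m,C$ from Lemma 7. We use only the bound $|C|\ge0.24\,b$, leaving some slack for the algorithm.

If $m=0$, take $D=C$. By Lemma 5, the star at $x$ and one edge per target cover $A\times D$. This uses at most $a+|D|\le30|D|$ edges, and $|D|\ge0.24\,b\ge(a+b)/27$. From now on assume $m\ge1$.

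**Choice of $D$.** Form $Z\subseteq A$ by including each source independently with probability $1/m$. Let
$$D=\{t\in C: Z\cap L_m(t)\ne\emptyset\}.$$
Each $t\in C$ lies in $D$ with probability $1-(1-1/m)^m\ge1-1/e>0.63$. Also $\mathbb E[m|Z|]=a\le b$. Hence the random variable
$$\Phi=27|D|-2m|Z|-2b$$
satisfies
$$\mathbb E\,\Phi\ \ge\ (27\cdot0.63\cdot0.24-4)\,b\ >\ 0.08\,b. \tag{2}$$
Fix $Z$ with $\Phi\ge0$. Then $|D|\ge2b/27\ge(a+b)/27$. For each $t\in D$, choose $z_t\in Z\cap L_m(t)$.

**The edges.** Let $H$ consist of:

- the stars at $x$ and at $y$;
- the sets $P(s,z)$ of Lemma 6, for all $s\in L_m(x)$ and $z\in Z$;
- for each $t\in D$, the edge $z_tt$ and the further edges that Lemma 5 gives for $(x,t)$ and for $(y,t)$.

Since $a\le b$ and $\Phi\ge0$,
$$|H|\le2a+2m|Z|+3|D|\le30|D|.$$

**Coverage.** Let $s\in A$ and $t\in D$. At least one of the following cases applies.

1. *$s\notin L_m(x)$.* Since $d(x,t)\le m$, we have $s\notin L_{d(x,t)}(x)$. So $(s,t)$ is covered, by Lemma 5 for $(x,t)$.

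2. *$s\in L_m(t)$.* Since $m\le d(t,y)$, the source $s$ is not a relay from $t$ to $y$. By (1), it is a relay from $y$ to $t$. So $(s,t)$ is covered, by Lemma 5 for $(y,t)$.

3. *$s\in L_m(x)\setminus L_m(t)$.* Since $z_t\in L_m(t)$, we have $\lambda(s,t)<\lambda(z_t,t)$. The set $H$ contains $P(s,z_t)$ and $z_tt$. So $(s,t)$ is covered, by Lemma 6. ∎

By Proposition 8 and Lemma 4, in every bi-clique $A\times B$ is covered by at most $30(a+b)$ edges. Lemma 3 with $f=0$ now gives the bound $60n$ of Theorem 1.

### 3.4 Running time

Ties between labels can be broken by edge index at the time of comparison. A single defect $d(x,t)$ can be computed in time $O(a)$: find the relay that is latest at $x$ and count the sources that are later at $x$, or return $a$ if there is no relay. A set $L_m(t)$ can be found in time $O(a)$ by linear-time selection.

**Deterministic algorithm.** Compute all defects and follow the proof of Lemma 7. Then choose $Z$ by the method of conditional expectations applied to $\Phi$. All of this takes polynomial time.

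**Randomized algorithm.** Choose $x$ and $y$ independently and uniformly from $B$, put $m=\mu(x)$, and compute the set $C$. This takes time $O(ab)$. Repeat until $|C|\ge0.24\,b$.

Each trial succeeds with probability bounded below by a positive constant. To see this, order the targets by increasing $\mu$. With probability at least $1/100$, the target $x$ is among the first $\lceil b/100\rceil$. In that case fewer than $b/100$ targets have $\mu(t)<m$, so at least $0.49\,b$ targets satisfy $d(x,t)\le m\le\mu(t)$. The expectation of $|C|$ over $y$ is then at least $0.245\,b$. As $|C|\le b$, it follows that $|C|\ge0.24\,b$ with conditional probability at least $0.005$.

Next, if $m\ge1$, sample $Z$ until $\Phi\ge0$. Each trial takes time $O(ab)$. By (2) and the bound $\Phi\le27b$, it succeeds with probability at least $0.08/27$. We then have $m|Z|=O(b)$ sets $P(s,z)$ to compute, each in time $O(b)$.

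One application of Proposition 8 therefore takes expected time $O((a+b)^2)$. It multiplies $a+b$ by at most $26/27$, so the total expected time is $O(n^2)$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Fix an integer $k\ge1$ and put $K=512k$. We repeat the argument with $K$ delegates, making the intermediate vertices distinct by greedy choices. The defect is replaced by
$$d_K(x,t)=\max\bigl\{m\in\{0,\dots,a\}: L_m(x)\text{ contains fewer than }K\text{ relays from }x\text{ to }t\bigr\}.$$
Say that a target $x$ *serves* the pair $(s,t)$ if $s\notin L_{d_K(x,t)}(x)$ or $s$ is a relay from $x$ to $t$.

The next three lemmas correspond to Lemmas 5, 6 and 7.

**Lemma 9.** *Let $U\subseteq B$ with $|U|=K$, and let $t\in B$. The stars at the members of $U$, together with at most $K$ further edges, $k$-cover every pair $(s,t)$ that is served by at least $k$ members of $U$.*

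*Proof.* Process the targets $x\in U$ in any order. Among the relays from $x$ to $t$ that have not been chosen before, choose the one that is latest at $x$. Call it $w_x$ and add the edge $w_xt$. If there is no such relay, skip $x$.

Let $(s,t)$ be served by at least $k$ members of $U$. If $s$ was ever chosen, then $st$ was added and we are done. Otherwise, let $x\in U$ serve $(s,t)$. We claim that $w_x$ exists and that $\lambda(s,x)\le\lambda(w_x,x)$.

If $s$ is a relay from $x$ to $t$, the claim holds because $s$ was a candidate for $w_x$. If not, then $s\notin L_d(x)$, where $d=d_K(x,t)$. So $d<a$, and $L_{d+1}(x)$ contains $K$ relays from $x$ to $t$. At most $K-1$ of them were chosen before $x$ was processed. Hence $w_x$ exists and lies in $L_{d+1}(x)$. Since $s\notin L_d(x)$, the claim follows.

Thus $(s,x,w_x,t)$ is a route for each $x\in U$ that serves $(s,t)$, and the sources $w_x$ are distinct. ∎

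**Lemma 10.** *For any $s\in A$ and $Z\subseteq A$ there is a set $P(s,Z)$ of at most $2|Z|$ edges with the following property. If $t\in B$, and $z_1,\dots,z_k\in Z$ are distinct and satisfy $\lambda(s,t)\le\lambda(z_i,t)$, then $P(s,Z)\cup\{z_1t,\dots,z_kt\}$ $k$-covers $(s,t)$.*

*Proof.* Process the sources $z\in Z$ in any order. Among the targets $u$ that have not been chosen before and satisfy $\lambda(s,u)\le\lambda(z,u)$, choose the one with $\lambda(z,u)$ smallest. Call it $u_z$ and add the edges $su_z$ and $zu_z$. If there is no such target, skip $z$.

Let $t,z_1,\dots,z_k$ be as in the statement. If $t$ was ever chosen, then $st$ was added. Otherwise $t$ was a candidate for each $z_i$, so $u_{z_i}$ exists and $(s,u_{z_i},z_i,t)$ is a route. The targets $u_{z_i}$ are distinct. ∎

**Lemma 11.** *If $b\ge1$, there are $m\in\{0,\dots,a\}$ and $C\subseteq B$ with $|C|\ge b/8$ such that every $t\in C$ satisfies*
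$$|\{x\in B: d_K(x,t)\le m\}|\ge b/32\qquad\text{and}\qquad|\{y\in B: d_K(t,y)\ge m\}|\ge b/2.$$

*Proof.* Define the medians $\mu(x)$ as in Section 3.2, with $d_K$ in place of $d$. Let $X$ consist of $\lceil b/4\rceil$ targets with the smallest medians, and let $m=\max_{x\in X}\mu(x)$.

At least $|X|b/2$ pairs $(x,t)\in X\times B$ satisfy $d_K(x,t)\le m$. The targets $t$ that occur in fewer than $|X|/8$ of these pairs account for at most $|X|b/8$ of them. Every other target occurs in at most $|X|$ pairs. So at least $3b/8$ targets occur in at least $|X|/8\ge b/32$ pairs.

Fewer than $b/4$ targets have $\mu(t)<m$. Discarding them leaves a set $C$ as required. ∎

We also use a standard estimate. Let $N$ be the size of the intersection of a fixed set with a uniformly random subset of prescribed size. Then $N$ is hypergeometric, so $\operatorname{Var}N\le\mathbb EN$. By Chebyshev's inequality, if $\mathbb EN\ge16k$ then
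$$\Pr[N<2k]\ \le\ \Pr\bigl[\,|N-\mathbb EN|\ge\tfrac12\mathbb EN\,\bigr]\ \le\ \frac4{\mathbb EN}\ \le\ \frac14. \tag{3}$$

**Proposition 12.** *If $1\le a\le b$, there is a nonempty set $D\subseteq B$ such that $A\times D$ is $k$-covered by $O(k|D|)$ edges. The implied constant is absolute.*

*Proof.* If $b<K$, take $D=B$ and all $ab\le K|D|$ edges. Otherwise, take $m$ and $C$ from Lemma 11.

**Choice of $D$.** Let $U$ be a uniformly random $K$-element subset of $B$. If $m\ge16k$, also let $Z$ be a uniformly random subset of $A$ of size $\lceil16ka/m\rceil$. This size is at most $a$ and at most $17ka/m$.

Let $D$ be the set of targets $t\in C$ with the following properties:

- (i) at least $2k$ targets $x\in U$ have $d_K(x,t)\le m$;
- (ii) at least $2k$ targets $y\in U$ have $d_K(t,y)\ge m$;
- (iii) if $m\ge16k$, then $|Z\cap L_m(t)|\ge k$.

For $t\in C$, each count involved has expectation at least $16k$. By (3), each property fails with probability at most $1/4$. So $\mathbb E|D|\ge|C|/4$, and we can fix the random choices so that $|D|\ge b/32$. In particular, $a\le32|D|$.

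**Exceptional sources.** Let $R$ be the set of sources that lie in $L_m(x)$ for more than $k$ targets $x\in U$. Counting incidences gives
$$|R|\le Km/k=512m.$$

For $t\in D$, fix a set $Y_t\subseteq U$ of exactly $2k$ targets as in (ii). For each $y\in Y_t$, the set $L_m(t)$ contains fewer than $K$ relays from $t$ to $y$. Let $E_t$ be the set of sources in $L_m(t)$ that are relays from $t$ to $y$ for more than $k$ targets $y\in Y_t$. Counting incidences again gives
$$|E_t|\le2kK/k=2K.$$

**The edges.** Let $H$ consist of:

- the stars at all members of $U$;
- for each $t\in D$, the further edges from Lemma 9 and all edges $st$ with $s\in E_t$;
- if $m<16k$, all edges between $R$ and $D$;
- if $m\ge16k$, the sets $P(s,Z)$ for all $s\in R$ and, for each $t\in D$, the edges from $t$ to $k$ members of $Z\cap L_m(t)$.

The first two items contribute at most $Ka+3K|D|$ edges. The third contributes at most $512\cdot16k\,|D|$. The fourth contributes at most
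$$2|R||Z|+k|D|\le2\cdot512\cdot17\,ka+k|D|.$$
Since $a\le32|D|$, we have $|H|=O(k|D|)$.

**Coverage.** Let $s\in A$ and $t\in D$. At least one of the following cases applies.

1. *$s\notin R$.* At least $k$ of the targets $x$ in (i) satisfy $s\notin L_m(x)$. Each of them serves $(s,t)$, because $d_K(x,t)\le m$. So Lemma 9 applies.

2. *$s\in L_m(t)$.* If $s\in E_t$, then $st\in H$. Otherwise there are at least $k$ targets $y\in Y_t$ for which $s$ is not a relay from $t$ to $y$. By (1), each of them serves $(s,t)$. So Lemma 9 applies.

3. *$s\in R\setminus L_m(t)$.* If $m<16k$, then $st\in H$. Otherwise, every $z\in Z\cap L_m(t)$ satisfies $\lambda(s,t)<\lambda(z,t)$, and $H$ joins $k$ such sources to $t$. So Lemma 10 applies.

In every case $H$ $k$-covers $(s,t)$. ∎

By Proposition 12 and Lemma 4, in every bi-clique $A\times B$ is $k$-covered by $O(k(a+b))$ edges. Taking $k=2f+1$ and applying Lemma 3 proves Theorem 2. ∎

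## 5. Concluding remark

We have not optimized the constants. It remains open to find the best constant in Theorem 1, and to decide whether it is larger than the best constant for unrestricted stretch, which is at most $7$ by [3].
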